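\documentclass[11pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\nd}{\overline{d}}

\title{The threshold in the Ramsey--Tur\'an variant\\ of the Hajnal--Szemer\'edi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
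\maketitle

\begin{abstract}
Let $\alpha_\ell(G)$ be the order of a largest $K_\ell$-free induced subgraph of $G$. Nenadov and Pehova asked which minimum degree forces a $K_r$-factor in an $n$-vertex graph with $\alpha_\ell(G) = o(n)$. We prove the following for all $r > \ell \ge 2$.
\begin{itemize}
  \item The threshold is asymptotically $\max\big\{\frac{r-\ell}{r}, \frac{1}{2 - \varrho_\ell(r-1)}\big\}\, n$, where $\varrho_\ell(r-1)$ is the Ramsey--Tur\'an density of $K_{r-1}$. This solves a problem of Han, Hu, Wang, and Yang. It was previously known for $\ell = 2$, $\ell = r-2$ and $\ell \ge 3r/4$.

  \item If every neighbourhood contains linearly many disjoint copies of $K_{r-1}$, then the threshold is asymptotically $\max\big\{\frac{r-\ell}{r}, \frac12\big\}\, n$.
\end{itemize}
The proofs do not use the Regularity Lemma.
\end{abstract}

\section{Introduction}

A \emph{$K_r$-tiling} of a graph $G$ is a family of pairwise disjoint copies of $K_r$ in $G$, and it is a \emph{$K_r$-factor} if it leaves no vertex uncovered. By the theorem of Hajnal and Szemer\'edi \cite{HS}, an $n$-vertex graph with $\delta(G) \ge (r-1)n/r$ has a $K_r$-factor whenever $r$ divides $n$. The graphs witnessing that this is tight have independent sets of linear size. Balogh, Molla, and Sharifzadeh \cite{BMS} discovered that the bound drops once such sets are forbidden: for triangles, $n/2 + o(n)$ then takes the place of $2n/3$.

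Nenadov and Pehova \cite{NP} placed this result in a wider setting. Write $\alpha_\ell(G)$ for the maximum size of a vertex set that spans no $K_\ell$.

\begin{question}[\cite{NP}] \label{question}
  Which minimum degree forces a $K_r$-factor in an $n$-vertex graph $G$ with $\alpha_\ell(G) = o(n)$?
\end{question}

To make this precise, let $\delta_\ell(r)$ be the infimum of all $\delta$ for which there is an $\eps' > 0$ with the following property: if $n$ is a large multiple of $r$, then every $n$-vertex graph with $\delta(G) \ge \delta n$ and $\alpha_\ell(G) \le \eps' n$ has a $K_r$-factor. For $r > \ell \ge 2$, Nenadov and Pehova proved
\begin{equation} \label{eq:NP}
  \max\left\{\frac{r - \ell}{r}, \frac12\right\} \le \delta_\ell(r) \le \frac{r - \ell}{r - \ell + 1},
\end{equation}
which settles the case $\ell = r-1$. Knierim and Su \cite{KS} showed that the lower bound is the truth for $\ell = 2$ and asked whether it always is. Chen, Han, and Yang \cite{CHY} confirmed this for $\ell = r-2$.

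In general the answer is negative, and the reason lies in Ramsey--Tur\'an theory. Let $\mathbf{RT}_\ell(n, K_q, m)$ be the maximum number of edges in a $K_q$-free graph $G$ with $n$ vertices and $\alpha_\ell(G) \le m$. The \emph{Ramsey--Tur\'an density} of $K_q$ is
$$
  \varrho_\ell(q) = \lim_{\alpha \to 0} \lim_{n \to \infty} \mathbf{RT}_\ell(n, K_q, \alpha n) \Big/ \binom{n}{2}
$$
for $q > \ell$, and we set $\varrho_\ell(\ell) = 0$. The limits exist by \cite{EHSSS}. Chang, Han, Kim, Wang, and Yang \cite{CHKWY} noticed that below minimum degree $n/(2 - \varrho_\ell(r-1))$ some vertex may lie in no $K_r$ at all, and they proved $\delta_\ell(r) = 1/(2 - \varrho_\ell(r-1))$ for $\ell \ge 3r/4$. Han, Hu, Wang, and Yang \cite{HHWY} then asked whether the larger of this bound and $(r-\ell)/r$ is always sufficient. They showed that it is under a stronger assumption on $\alpha_\ell(G)$, for instance $\alpha_\ell(G) \le n^c$ with $c < 1$. Our first main result solves their problem, and with it Question \ref{question}.

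\begin{theorem} \label{thm:main1}
  For all integers $r > \ell \ge 2$,
  $$
    \delta_\ell(r) = \max\left\{ \frac{r - \ell}{r}, \; \frac{1}{2 - \varrho_\ell(r-1)} \right\}.
  $$
\end{theorem}

Erd\H{o}s, Hajnal, Simonovits, S\'os, and Szemer\'edi \cite{EHSSS} proved that for $q > \ell$,
\begin{equation} \label{eq:EHSSS}
  \varrho_\ell(q) \le \frac{q - 1 - \ell}{q - 1}, \quad \text{with equality if } q \equiv 1 \pmod \ell.
\end{equation}
Liu, Reiher, Sharifzadeh, and Staden \cite{LRSS} proved $\varrho_3(3t+2) = \frac{5t-4}{5t+1}$ and $\varrho_4(4t+2) = \frac{7t-6}{7t+1}$ for all $t \ge 1$. Substituting these into Theorem \ref{thm:main1} gives explicit bounds.

\begin{corollary} \label{cor:explicit}
  If $\ell \ge 2$ and $r \ge \ell + 2$, then
  $$
    \delta_\ell(r) \le \frac{r - 2}{r + \ell - 2},
  $$
  with equality if $\ell = 2$ or $r \equiv 2 \pmod \ell$. Moreover, $\delta_3(3t+3) = \frac{5t+1}{5t+6}$ and $\delta_4(4t+3) = \frac{7t+1}{7t+8}$ for all $t \ge 1$.
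\end{corollary}

Thus each vertex may miss an $\ell/(r + \ell - 2)$ fraction of the graph, where \eqref{eq:NP} allowed $1/(r - \ell + 1)$. We also get $\delta_3(6) = 6/11$, the case which was singled out as the next open one in \cite{CHY}. Many densities $\varrho_\ell(q)$ are unknown, and we do not determine any new ones. Their presence in the answer cannot be avoided, as we explain in Section \ref{sec:remarks}.

Our second main result says that the failure to cover a single vertex robustly is the only reason why the lower bound in \eqref{eq:NP} is not always the answer.

\begin{definition}
  An $n$-vertex graph is \emph{$(r,\gamma)$-covered} if the neighbourhood of each vertex contains $\gamma n$ pairwise disjoint copies of $K_{r-1}$.
\end{definition}

\begin{theorem} \label{thm:main2}
  Let $r > \ell \ge 2$ be integers. For all $\eps, \gamma > 0$ there is an $\eps' > 0$ such that the following holds whenever $n$ is a large multiple of $r$. Every $(r,\gamma)$-covered graph $G$ with $n$ vertices,
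  $$
    \delta(G) \ge \left( \max\left\{\frac{r - \ell}{r}, \frac12\right\} + \eps \right) n \quad \text{and} \quad \alpha_\ell(G) \le \eps' n
  $$
  has a $K_r$-factor.
\end{theorem}

Neither term in the maximum can be lowered (see Proposition \ref{prop:lower}). Theorem \ref{thm:main1} is a short deduction from Theorem \ref{thm:main2}.

\subsection{Proof strategy}

As in the earlier work, we set aside an absorbing set, tile almost all of the remaining graph, and absorb what is left. Previous proofs use a regular partition. For general $r$ and $\ell$ this runs into the problem of deciding which configurations of clusters contain a $K_r$, which is the problem that makes $\varrho_\ell(q)$ hard to compute. We work directly in $G$ with one simple exchange: if many vertices miss fewer than $\ell$ vertices of a clique, then many of them miss the same ones, and we can replace the missed vertices by a copy of $K_\ell$ to get a larger clique. Steps of this kind are familiar in Ramsey--Tur\'an theory (see \cite{EHSSS,CHKWY}). We apply the exchange to all the cliques of an extremal tiling and add up the results. This is done twice.

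First, we show that minimum degree $(r-\ell)n/r$ already gives an almost perfect $K_r$-tiling (Lemma \ref{lemma:cover}). Here the exchange trades a $K_r$ in an optimal fractional tiling for a $K_{r+1}$, which can carry more weight. Local improvements of this type are in the spirit of Koml\'os \cite{Komlos}, and fractional tilings were used for $\ell = 2$ in \cite{KS}. We round the fractional tiling with a theorem of Kahn \cite{Kahn}.

Second, we apply the exchange to a greedy partition into cliques and find a $K_{r+1}$ across every partition of $V(G)$ into two large sets (Lemma \ref{lemma:cross}). This rules out divisibility obstructions. Chains of such cliques can pass an uncovered vertex from one place to another, much like the reachable sets of Lo and Markstr\"om \cite{LM} and the diamond paths of \cite{KS}.

The absorbing lemma of \cite{NP} asks for linearly many disjoint absorbers for every $r$-set, which our chains do not supply. We therefore build one flexible set from the bipartite templates of Montgomery \cite{Montgomery}, on which that lemma is also based, and attach a random set of vertices to it by chains.

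\paragraph{Notation.} We identify cliques with their vertex sets. For a vertex $v$ and a set $S$ we write $\nd(v, S) = |S \setminus N(v)|$, so a vertex counts as its own non-neighbour. If $F$ is a graph on $V(G)$, then $G - F$ arises from $G$ by deleting the edges of $F$. The integers $r > \ell \ge 2$ are fixed and all constants may depend on them. The number of vertices $n$ is large in terms of all constants, and we omit rounding where it plays no role.

\section{The Absorbing Lemma} \label{sec:absorbing}

Let $\delta_0 = \max\{(r-\ell)/r, 1/2\}$. In this section $G$ is a graph with $n$ vertices such that
\begin{equation} \label{eq:G}
  \delta(G) \ge (\delta_0 + \eps) n \quad \text{and} \quad \alpha_\ell(G) \le \eps' n.
\end{equation}
In particular, $\eps < 1/2$. Our goal is the following lemma.

\begin{lemma} \label{lemma:absorbing}
  For all $\eps, \gamma > 0$ there are $\xi, \eps' > 0$ such that every $(r,\gamma)$-covered graph $G$ satisfying \eqref{eq:G} has a set $A \subseteq V(G)$ of size at most $\eps n$ with the following property: $G[A \cup R]$ has a $K_r$-factor for every $R \subseteq V(G) \setminus A$ of size exactly $\lfloor \xi n \rfloor$.
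\end{lemma}

We begin with two facts that hold in every graph. The first is the exchange step.

\begin{observation} \label{obs}
  Let $G$ be any graph.
  \begin{enumerate}[(i)]
    \item Let $C, Z \subseteq V(G)$ and let $j \ge 0$ be an integer. If more than $2^{|C|} \alpha_\ell(G)$ vertices of $Z$ have at least $j$ neighbours in $C$, then there are a $j$-set $C' \subseteq C$ and an $\ell$-clique $L \subseteq Z$ such that each vertex of $L$ is adjacent to all of $C'$.
    \item If a graph $F$ on $V(G)$ has an orientation with all out-degrees at most $\Delta \in \NN$, then $\alpha_\ell(G - F) \le (2\Delta + 1) \alpha_\ell(G)$.
  \end{enumerate}
\end{observation}
\begin{proof}
  (i) Some $j$-subset of $C$ has more than $\alpha_\ell(G)$ common neighbours in $Z$.

  (ii) The graph $F$ is $2\Delta$-degenerate and hence $(2\Delta+1)$-colourable. A set which is $K_\ell$-free in $G - F$ meets each colour class in a set which is $K_\ell$-free in $G$.
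\end{proof}

\subsection{Cliques across a partition}

\begin{lemma} \label{lemma:cross}
  For all $\eps, \eta > 0$ there is an $\eps' > 0$ such that if $G$ satisfies \eqref{eq:G} and $V(G) = V_1 \cup V_2$ is a partition with $|V_1|, |V_2| \ge \eta n$, then some copy of $K_{r+1}$ meets both $V_1$ and $V_2$.
\end{lemma}

\begin{proof}
  Let $s = \max\{r, 2\ell\}$. Then $\delta_0 = 1 - \ell/s$, so every vertex has at most $(\ell/s - \eps)n$ non-neighbours. Suppose that the conclusion fails. Then a clique that meets both $V_1$ and $V_2$ has at most $s$ vertices. Set
  $$
    M = \lceil 4s/\eps \rceil, \qquad \zeta = \min\{\eta, \eps/(8M)\}, \qquad \eps' = 2^{-M} \zeta \eps / 4.
  $$

  Partition $V(G)$ into cliques $C_1, C_2, \ldots$ greedily, taking $C_j$ to be a largest clique with at most $M$ vertices that avoids $C_1 \cup \dots \cup C_{j-1}$. List the vertices of $C_1$ first, then those of $C_2$, and so on, and let $Z_i$ consist of the last $\zeta n$ vertices of $V_i$. Call $C_j$ \emph{early} if it avoids $Z_1 \cup Z_2$. The early cliques cover all but at most $2\zeta M n \le \eps n/4$ vertices. If an early clique meets $V_i$, then all of $Z_i$ comes after it. By symmetry we may assume that the last early clique meets $V_2$, so that $Z_2$ comes after every early clique.

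  For an early clique $C$ and $i \in \{1,2\}$ put
  $$
    m_i(C) = \frac{1}{(1 - \eps/4)|Z_i|} \sum_{z \in Z_i} \nd(z, C).
  $$
  As $2^M \alpha_\ell(G) \le \eps |Z_i|/4$, we have $m_i(C) \ge x$ whenever all but at most $2^M \alpha_\ell(G)$ vertices $z \in Z_i$ satisfy $\nd(z, C) \ge x$. This gives two estimates.
  \begin{enumerate}[(a)]
    \item \emph{If $|C| < M$ and $Z_i$ comes after $C$, then $m_i(C) \ge \ell$.} Indeed, $Z_i$ contains a $K_\ell$, so $|C| \ge \ell$ by the greedy choice. If $m_i(C) < \ell$, then Observation \ref{obs}(i) with $j = |C| - \ell + 1$ yields a clique with $|C| + 1$ vertices in $C \cup Z_i$, contrary to the choice of $C$.
    \item \emph{If $C \subseteq V_{3-i}$, then $m_i(C) \ge |C| - s + \ell$.} Otherwise Observation \ref{obs}(i) with $j = s - \ell + 1$ yields a clique with $s + 1$ vertices that meets both parts.
  \end{enumerate}
  We claim that every early clique $C$ satisfies
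  \begin{equation} \label{eq:tile}
    m_1(C) + \frac{s - \ell}{\ell}\, m_2(C) \ge (1 - \eps/4)|C|.
  \end{equation}
  Note that $(s - \ell)/\ell \ge 1$. If $|C| = M$, then $C$ lies inside one part, and by (b) one of $m_1(C)$ and $m_2(C)$ is at least $M - s \ge (1 - \eps/4)M$. Now let $|C| < M$. Then $m_2(C) \ge \ell$ by (a), and there are three cases.
  \begin{itemize}
    \item If $C \subseteq V_2$, then by (b) the left side of \eqref{eq:tile} is at least $(|C| - s + \ell) + (s - \ell) = |C|$.
    \item If $C$ meets both parts, then $m_1(C) \ge \ell$ by (a), and the left side is at least $s \ge |C|$.
    \item If $C \subseteq V_1$, then $m_1(C) \ge \ell$ by (a) and $m_2(C) \ge |C| - s + \ell$ by (b). The left side equals
    $$
      m_1(C) + m_2(C) + \frac{s - 2\ell}{\ell}\, m_2(C) \ge \ell + (|C| - s + \ell) + (s - 2\ell) = |C|.
    $$
  \end{itemize}
  This proves \eqref{eq:tile}. For each $i$, the sum of $m_i(C)$ over all early cliques is at most $(\ell/s - \eps)n/(1 - \eps/4)$. Summing \eqref{eq:tile} therefore gives
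  $$
    1 - 2\eps \ge \frac{s}{\ell}\left(\frac{\ell}{s} - \eps\right) \ge (1 - \eps/4)^3 \ge 1 - 3\eps/4,
  $$
  a contradiction.
\end{proof}

\begin{definition}
  A non-empty set $Q \subseteq V(G)$ is \emph{critical} if $G[Q \setminus \{v\}]$ has a $K_r$-factor for every $v \in Q$.
\end{definition}

Single vertices and $(r+1)$-cliques are critical. If two critical sets $Q$ and $Q'$ share exactly one vertex $u$, then their union is critical: for $v \in Q$, say, tile $Q \setminus \{v\}$ and $Q' \setminus \{u\}$. We use this to join almost every vertex to a given target set.

\begin{lemma} \label{lemma:link}
  Let $\eps, \eta > 0$ and $\Delta \in \NN$, and put $p = r\lceil 4/\eps \rceil + 1$. There is an $\eps' > 0$ such that the following holds if $G$ satisfies \eqref{eq:G}. Let $W, T \subseteq V(G)$ be disjoint sets with $|W| \le \eps n/4$ and $|T| \ge \eta n$, and let $F$ be a graph on $V(G)$ with maximum degree at most $\Delta$. Then all but at most $\eta n$ vertices of $V(G) \setminus W$ lie in a critical set of size at most $p$ which meets $T$, avoids $W$ and spans no edge of $F$.
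\end{lemma}

\begin{proof}
  Call a critical set \emph{good} if it meets $T$, avoids $W$ and spans no edge of $F$. Let $B_i$ be the union of all good sets of size at most $ir + 1$. Then $T = B_0 \subseteq B_1 \subseteq \cdots$, so there is an $i < \lceil 4/\eps \rceil$ with $|B_{i+1} \setminus B_i| \le \eps n/4$. It suffices to show that $B' = V(G) \setminus (W \cup B_{i+1})$ has at most $\eta n$ vertices. Suppose not.

  For each $u \in B_i$ fix a good set $Q_u \ni u$ of size at most $ir + 1$. Form $F'$ from $F$ by joining each $u \in B_i$ to all other vertices that lie in $Q_u$ or have an $F$-neighbour in $Q_u$. This graph has an orientation with out-degrees at most $\Delta' = \Delta + p(\Delta + 1)$. Hence the set $W'$ of vertices with more than $\sqrt n$ neighbours in $F'$ has size at most $2\Delta' \sqrt n$. Let $G'$ be the subgraph of $G - F'$ induced by $(B_i \cup B') \setminus W'$. It has at least $n/2$ vertices and minimum degree at least $(\delta_0 + \eps/4) n$, and $\alpha_\ell(G') \le (2\Delta' + 1)\eps' n$ by Observation \ref{obs}(ii). Both $B_i \setminus W'$ and $B' \setminus W'$ have at least $\eta n/2$ vertices.

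  If $\eps'$ is small enough, Lemma \ref{lemma:cross} gives an $(r+1)$-clique $C$ in $G'$ containing vertices $u \in B_i$ and $v \in B'$. By the definition of $F'$, we have $C \cap Q_u = \{u\}$, and $C \cup Q_u$ spans no edge of $F$. So $C \cup Q_u$ is a good set of size at most $(i+1)r + 1$. This puts $v$ in $B_{i+1}$, a contradiction.
\end{proof}

\subsection{A flexible set}

The target set will be a set from which any half can be removed. Its construction uses the following template, due to Montgomery \cite[Lemma 2.8]{Montgomery} (see also \cite[Lemma 2.3]{NP}).

\begin{lemma} \label{lemma:template}
  For every large $m$ there is a bipartite graph with maximum degree at most $40$ and vertex classes $I_0 \cup I_1$ and $J_1$, where $|I_0| = |I_1| = 2m$ and $|J_1| = 3m$, such that for every $m$-set $I' \subseteq I_0$ there is a perfect matching between $I' \cup I_1$ and $J_1$.
\end{lemma}

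\begin{lemma} \label{lemma:flexible}
  For all $\eps, \gamma > 0$ there are $\mu_0, \eps' > 0$ such that the following holds for every fixed $0 < \mu \le \mu_0$ and $m = \mu n$. If $G$ is $(r,\gamma)$-covered and satisfies \eqref{eq:G}, then there are sets $X_0 \subseteq A_0 \subseteq V(G)$ with $|X_0| = 2m$ and $|A_0| \le 7rm$ such that $G[A_0 \setminus Y]$ has a $K_r$-factor for every $m$-set $Y \subseteq X_0$.
\end{lemma}

\begin{proof}
  Set $\beta = 2^{-r}\eps$, $\lambda = 10^{-5}$ and $\sigma = \lambda \beta^{40}/2$, and let
  $$
    \mu_0 = \min\left\{ \frac{\beta\gamma}{4000r}, \frac{\sigma}{12(r+1)} \right\}, \qquad \eps' = \sigma/3.
  $$
  Since $G$ is $(r,\gamma)$-covered, a maximal $K_r$-tiling covers at least $\gamma n$ vertices. Each of its cliques $C$ satisfies $\sum_{v} \nd(v, C) \le r(\ell/r - \eps)n \le \ell(1 - \eps)n$, so at least $\eps n$ vertices $v$ have $\nd(v, C) < \ell$. Consequently some $r - \ell + 1$ vertices of $C$ have at least $\beta n$ common neighbours. We obtain a family $\calK$ of at least $\gamma n/r$ disjoint $(r - \ell + 1)$-cliques, each with at least $\beta n$ common neighbours.

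  We pass to a subfamily by dependent random choice (see \cite{FS}). Call a sequence of members of $\calK$ \emph{bad} if their union has fewer than $\sigma n$ common neighbours. For a uniformly random vertex $v$, let $\calK' = \{K \in \calK : K \subseteq N(v)\}$ and let $b$ be the number of bad sequences of length $40$ in $\calK'$. Then $\EE |\calK'|^{40} \ge (\beta |\calK|)^{40}$ by convexity, and $\EE b \le \sigma |\calK|^{40}$. Hence we can fix $v$ with $|\calK'|^{40} - b/\lambda \ge (\beta|\calK|)^{40}/2$. In particular $|\calK'| \ge \beta|\calK|/2 \ge 2000m$ and $b \le \lambda |\calK'|^{40}$. Every extension of a bad sequence is bad, so a uniformly random sequence in $\calK'$ of any given length up to $40$ is bad with probability at most $\lambda$.

  Let $B$ be the union of two copies of the graph from Lemma \ref{lemma:template} which share only $I_0$. Denote their classes by $I_0 \cup I_1$, $J_1$ and by $I_0 \cup I_2$, $J_2$. For each $i \in I = I_0 \cup I_1 \cup I_2$ choose $K_i \in \calK'$ uniformly and independently. We wish to avoid the events that $K_i = K_{i'}$ for distinct $i, i' \in I$, and the events that $(K_i)_{i \in N_B(j)}$ is bad for $j \in J_1 \cup J_2$. The events that involve a given $K_i$ have total probability at most $6m/|\calK'| + 80\lambda < 1/160$, and each event involves at most $40$ of the $K_i$. So the events sharing a variable with a given one have total probability less than $1/4$. The general form of the Local Lemma (see \cite{AS}), with weight $2\Pr[E]$ on each event $E$, gives a choice that avoids all of them.

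  Now choose, one at a time, a clique $L_j$ in the common neighbourhood of $\bigcup_{i \in N_B(j)} K_i$, with $\ell$ vertices if $j \in J_1$ and with $\ell - 1$ vertices if $j \in J_2$. We can keep all the cliques $K_i$ and $L_j$ disjoint, since at most $6m(r+1) \le \sigma n/2$ vertices have to be avoided and $\alpha_\ell(G) < \sigma n/2$. Pick a vertex $x_i \in K_i$ for each $i \in I_0 \cup I_1$, and set
  $$
    X_0 = \{x_i : i \in I_0\}, \qquad A_0 = \bigcup_{i \in I_0 \cup I_2} K_i \;\cup\; \bigcup_{i \in I_1} (K_i \setminus \{x_i\}) \;\cup \bigcup_{j \in J_1 \cup J_2} L_j.
  $$
  Then $|A_0| = (6r+1)m$. Let $Y = \{x_i : i \in I'\}$ for an $m$-set $I' \subseteq I_0$. Take a perfect matching between $I' \cup I_1$ and $J_1$, and for each of its edges $ij$ take the $r$-clique $(K_i \setminus \{x_i\}) \cup L_j$. Take also a perfect matching between $(I_0 \setminus I') \cup I_2$ and $J_2$, and for each of its edges $ij$ take the $r$-clique $K_i \cup L_j$. These cliques partition $A_0 \setminus Y$.
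\end{proof}

\subsection{Proof of Lemma \ref{lemma:absorbing}}

Let $p = r \lceil 4/\eps \rceil + 1$, and choose $\mu \le \mu_0$ with $7r\mu \le \min\{\eps/8, \gamma/4\}$, where $\mu_0$ is given by Lemma \ref{lemma:flexible}. Set $m = \mu n$ and
$$
  D = rp, \qquad D' = \lceil pD/\mu \rceil, \qquad q = \min\left\{ \frac{1}{2rD'p^2}, \frac{\mu}{4D'p} \right\}, \qquad \xi = \frac{q^{r-1}\gamma}{8r}.
$$
Let $\eps'$ be small enough for Lemma \ref{lemma:flexible}, and for Lemma \ref{lemma:link} with $\eta = \mu$ and $\Delta = D'p$. Let $X_0 \subseteq A_0$ be given by Lemma \ref{lemma:flexible}.

\paragraph{Step 1: a well spread family of critical sets.} We construct a family $\calQ$ of critical sets of size at most $p$, each meeting $X_0$ and avoiding $A_0 \setminus X_0$, such that
\begin{enumerate}[(Q1)]
  \item any two members share at most one vertex;
  \item every vertex lies in at most $D'$ members;
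  \item all but at most $\mu n$ vertices outside $A_0$ lie in at least $D$ members.
\end{enumerate}
Start with the empty family. While (Q3) fails, we add a set that contains a vertex outside $A_0$ lying in fewer than $D$ members so far. There are at most $Dn$ such steps, so at all times the set $W_1$ of vertices lying in $D'$ members has size at most $pDn/D' \le m$. To find the next set, apply Lemma \ref{lemma:link} with
$$
  W = W_1 \cup (A_0 \setminus X_0) \quad \text{and} \quad T = X_0 \setminus W_1,
$$
and let $F$ consist of all pairs contained in a current member. Note that $|W| \le \eps n/4$ and $|T| \ge \mu n$. More than $\mu n$ vertices outside $A_0$ lie in fewer than $D$ members, and none of them is in $W$. So the lemma gives a critical set through one of them. This set has at least two vertices and spans no edge of $F$, so it is new and (Q1) is preserved. As it avoids $W_1$, (Q2) is preserved too.

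\paragraph{Step 2: a random disjoint subfamily.} Let $U$ be the set of vertices outside $A_0$ that lie in at least $D$ members of $\calQ$. Then $|V(G) \setminus U| \le 7rm + \mu n \le \gamma n/2$. Hence for each vertex $v$ we can fix a family $\calK_v$ of $\gamma n/2$ disjoint $(r-1)$-cliques in $N(v) \cap U$.

A \emph{flag} is a pair $(x, Q)$ with $Q \in \calQ$ and $x \in Q \cap U$. Two distinct flags \emph{conflict} if their sets intersect. There are at most $D'n$ flags, and each conflicts with fewer than $D'p^2$ others. Select each flag independently with probability $q$, and \emph{keep} a selected flag if it conflicts with no other selected flag. The kept flags can be written as $(x, Q_x)$, $x \in X$, where the sets $Q_x$ are pairwise disjoint. Let $A_1$ be the union of these sets, and let $c_v$ be the number of cliques in $\calK_v$ that are contained in $X$.

Consider a clique $\{x_1, \ldots, x_{r-1}\} \in \calK_v$. We can choose pairwise disjoint sets $Q_1, \ldots, Q_{r-1} \in \calQ$ with $x_i \in Q_i$. Indeed, choose them in order, so that $Q_i$ avoids
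$$
  Q_1 \cup \dots \cup Q_{i-1} \cup \{x_{i+1}, \ldots, x_{r-1}\}.
$$
This set has fewer than $D$ vertices and does not contain $x_i$, and by (Q1) each of its vertices excludes at most one member through $x_i$. The flags $(x_i, Q_i)$ are all kept with probability at least $q^{r-1}(1 - q)^{rD'p^2} \ge q^{r-1}/2$. Therefore $\EE c_v \ge q^{r-1}\gamma n/4 = 2r\xi n$.

Changing whether one flag is selected changes $X$ in at most $D'p^2$ vertices. As the cliques in $\calK_v$ are disjoint, it changes $c_v$ by at most $D'p^2$. By the bounded differences inequality, $\Pr[c_v < r\xi n] = e^{-\Omega(n)}$. By Markov's inequality, $|A_1| \le 2qD'pn \le m/2$ with probability at least $1/2$. So we can fix an outcome with
\begin{equation} \label{eq:outcome}
  |A_1| \le m/2 \quad \text{and} \quad c_v \ge r\xi n \; \text{ for every } v \in V(G).
\end{equation}

\paragraph{Step 3: the absorbing set.} Let $k = \lfloor \xi n \rfloor$. By \eqref{eq:outcome} we have $(r-1)k \le |X| \le m/2$. For each $x \in X$ pick a vertex $t_x \in Q_x \cap X_0$, and let
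$$
  Y_1 = (A_1 \cap X_0) \setminus \{t_x : x \in X\}.
$$
Since $|Y_1| \le m/2$ and $|X_0 \setminus A_1| \ge m$, we can choose $Y_2 \subseteq X_0 \setminus A_1$ such that $|Y_1| + |Y_2| + (r-1)k = m$. Put $A = (A_0 \setminus Y_2) \cup A_1$. Then $|A| \le 8rm \le \eps n$.

Let $R \subseteq V(G) \setminus A$ have size $k$. As $c_v > (r-1)k$ for all $v$, we can greedily assign to the vertices $v \in R$ pairwise disjoint cliques from $\calK_v$ that lie in $X$. This gives a $K_r$-factor of $G[R \cup X']$ for some $X' \subseteq X$ of size $(r-1)k$. Next take a $K_r$-factor of $G[Q_x \setminus \{x\}]$ for each $x \in X'$, and one of $G[Q_x \setminus \{t_x\}]$ for each $x \in X \setminus X'$. The part of $A \cup R$ which is still uncovered is exactly $A_0 \setminus Y$, where
$$
  Y = Y_1 \cup Y_2 \cup \{t_x : x \in X'\}.
$$
This is an $m$-subset of $X_0$, so $G[A_0 \setminus Y]$ has a $K_r$-factor by Lemma \ref{lemma:flexible}. \qed

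\section{Proofs of main results}

The other ingredient is an almost perfect tiling. It needs neither the covering assumption nor the bound $n/2$, and we prove it at the end of the section.

\begin{lemma} \label{lemma:cover}
  For every $\xi > 0$ there is an $\eps' > 0$ such that every graph $G$ with $n$ vertices, $\delta(G) \ge \frac{r - \ell}{r} n$ and $\alpha_\ell(G) \le \eps' n$ has a $K_r$-tiling that leaves at most $\xi n$ vertices uncovered.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
  Let $\xi$ and $A$ be given by Lemma \ref{lemma:absorbing}, and let $k = \lfloor \xi n \rfloor$. We may assume $\xi < 1/2$. The graph $G \setminus A$ has at least $n/2$ vertices and minimum degree at least $(r - \ell)n/r$. If $\eps'$ is small enough, Lemma \ref{lemma:cover} gives a $K_r$-tiling of $G \setminus A$ with at most $k$ uncovered vertices. The property of $A$ implies that $r$ divides $|A| + k$. Since $r$ also divides $n$, the number of uncovered vertices is congruent to $k$ modulo $r$. Discard cliques from the tiling until the uncovered set $R$ has size exactly $k$. A $K_r$-factor of $G[A \cup R]$ now completes the tiling.
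\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
  The lower bound on $\delta_\ell(r)$ is known, and we include its proof in Proposition \ref{prop:lower}. For the upper bound write $\varrho = \varrho_\ell(r-1)$ and $\tau = 1/(2 - \varrho) \ge 1/2$. Suppose that
  $$
    \delta(G) \ge \big(\max\{(r - \ell)/r, \tau\} + \eps\big) n \quad \text{and} \quad \alpha_\ell(G) \le \eps' n.
  $$
  By Theorem \ref{thm:main2} it is enough to check that $G$ is $(r, \eps/r)$-covered, which we do as in \cite{CHKWY}. Let $v$ be a vertex, and let $U$ arise from $N(v)$ by deleting at most $\eps n$ vertices. Then $|U| \ge \tau n$, and so
  $$
    \delta(G[U]) \ge |U| - (1 - \tau - \eps)n \ge \left(1 - \frac{1 - \tau - \eps}{\tau}\right)|U| \ge (\varrho + \eps)|U|.
  $$
  Also $\alpha_\ell(G[U]) \le 2\eps'|U|$. For small $\eps'$ it follows that $G[U]$ contains a $K_{r-1}$. This is immediate if $r - 1 = \ell$, and it is the definition of $\varrho$ otherwise. We can thus pick $\eps n/r$ disjoint copies of $K_{r-1}$ in $N(v)$ greedily.
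\end{proof}

\subsection{Proof of Lemma \ref{lemma:cover}}

Let $w$ assign non-negative weights to the $r$-cliques of a graph. We write $|w|$ for the total weight, and $w(v)$ and $w(uv)$ for the total weight of the cliques containing the vertex $v$ and the pair $\{u,v\}$, respectively. Call $w$ a \emph{$\theta$-spread tiling} if $w(v) \le 1$ for all $v$ and $w(uv) \le \theta$ for all $u \ne v$. We use the following special case of a theorem of Kahn \cite[Theorem 1.2]{Kahn} on matchings in hypergraphs.

\begin{theorem} \label{thm:kahn}
  For all $r \ge 2$ and $\nu > 0$ there is a $\theta > 0$ such that every graph with a $\theta$-spread tiling $w$ contains at least $(1 - \nu)|w|$ disjoint copies of $K_r$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lemma:cover}]
  We may assume $\xi < 1$. Take $\theta$ from Theorem \ref{thm:kahn} with $\nu = \xi/2$, and put
  $$
    \Delta = \lceil r/\theta \rceil, \qquad a = 2^r(2\Delta + 1)\eps' n, \qquad b = \sqrt{an}.
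  $$
  Choose $\eps'$ so small that $b \le \xi n/(8r^2)$. In particular $a \le b$. Let $w$ be a $\theta$-spread tiling of $G$ with $|w|$ maximum, and let
  $$
    d = \sum_{v \in V(G)} (1 - w(v)) = n - r|w|.
  $$
  If $d \le \xi n/2$ we are done by Theorem \ref{thm:kahn}, so suppose that $d > \xi n/2$.

  Let $Z = \{v : w(v) < 1\}$, so that $|Z| \ge d$. Let $F$ be the graph of all pairs with $w(uv) = \theta$. Since $\sum_{u \ne v} w(uv) = (r-1)w(v)$, its maximum degree is at most $\Delta$. Let $G' = G - F$. By Observation \ref{obs}(ii) we have $2^r \alpha_\ell(G') \le a$. From now on $N(\cdot)$ and $\nd(\cdot, \cdot)$ refer to $G'$. The maximality of $w$ has two consequences.
  \begin{enumerate}[(a)]
    \item $G'[Z]$ contains no $K_r$.
    \item If $C$ is an $r$-clique of $G$ with positive weight, then at most $a$ vertices $z \in Z$ have $\nd(z, C) < \ell$.
  \end{enumerate}
  For (a), note that the weight of such a clique could be increased. If (b) fails, then Observation \ref{obs}(i), applied in $G'$, gives a set $C' \subseteq C$ of size $r - \ell + 1$ and an $\ell$-clique $L$ of $G'[Z]$ that is completely joined to $C'$ in $G'$. Then $C' \cup L$ is an $(r+1)$-clique of $G$. Decrease the weight of $C$ by $t > 0$, and increase the weight of each of the $r + 1$ subsets of $C' \cup L$ of size $r$ by $t/r$. This does not increase $w(v)$ or $w(uv)$ for $u, v \in C'$. The only values that can increase belong to vertices of $L$ and to edges of $G'$, and these were strictly below their bounds. For small $t$ we get a $\theta$-spread tiling of total weight $|w| + t/r$, which is impossible.

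  For $z \in Z$ let $g(z)$ be the total weight of the cliques $C$ with $\nd(z, C) < \ell$. By (b) we have $\sum_{z \in Z} g(z) \le a|w| \le b^2$. Hence $Z' = \{z \in Z : g(z) \le b\}$ contains all but at most $b$ vertices of $Z$. Every $z \in Z'$ satisfies
  \begin{equation} \label{eq:covered}
    \sum_{v \notin N(z)} w(v) = \sum_{C} w(C)\, \nd(z, C) \ge \ell(|w| - b) = \frac{\ell(n - d)}{r} - \ell b,
  \end{equation}
  where $w(C)$ is the weight of the $r$-clique $C$.

  Let $J$ be a largest clique in $G'[Z']$. We have $|J| \le r - 1$ by (a), and $|J| \ge \ell$ because $|Z'| \ge d - b > \alpha_\ell(G')$. By Observation \ref{obs}(i) and the maximality of $J$, at most $a$ vertices $v \in Z'$ have $\nd(v, J) < \ell$. Therefore
  $$
    \sum_{z \in J} \sum_{v \notin N(z)} (1 - w(v)) = \sum_{v \in Z} (1 - w(v))\, \nd(v, J) \ge \ell(d - b - a) \ge \ell(d - 2b).
  $$
  So there is a $z \in J$ for which the inner sum on the left is at least $\ell(d - 2b)/(r-1)$. Adding \eqref{eq:covered} for this vertex, we obtain
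  $$
    n - |N(z)| \ge \frac{\ell n}{r} + \frac{\ell d}{r(r-1)} - 2\ell b \ge \frac{\ell n}{r} + \frac{\ell \xi n}{4r^2}.
  $$
  However, $z$ has at most $\ell n/r + \Delta$ non-neighbours in $G'$. This contradiction finishes the proof.
\end{proof}

\section{Concluding remarks} \label{sec:remarks}

For completeness we give the constructions showing that our degree conditions are best possible. The first two are from \cite{BMS,KS,NP}, and the third is from \cite{CHKWY}.

\begin{proposition} \label{prop:lower}
  Let $r > \ell \ge 2$, let $\eps, \eps' > 0$, and let $\delta$ be one of $1/2$, $(r - \ell)/r$ and $1/(2 - \varrho_\ell(r-1))$. For infinitely many multiples $n$ of $r$ there is an $n$-vertex graph $G$ with $\delta(G) \ge (\delta - \eps)n$ and $\alpha_\ell(G) \le \eps' n$ that has no $K_r$-factor. In the first two cases $G$ can be taken to be $(r, 1/(2r^2))$-covered.
\end{proposition}

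\begin{proof}
  For $\delta = 1/2$, take two disjoint cliques of almost equal orders, neither divisible by $r$.

  For $\delta = (r - \ell)/r$, take a $K_{\ell+1}$-free graph $\Gamma$ with $\ell n/r + 1$ vertices and $\alpha_\ell(\Gamma) = o(n)$, which exists by a theorem of Erd\H{o}s and Rogers \cite{ER}. Add vertices adjacent to everything until there are $n$ vertices. Any $n/r$ copies of $K_r$ cover at most $\ell n/r$ vertices of $\Gamma$. In both constructions every neighbourhood contains a clique of order at least $n/r - 2$, which gives the last assertion.

  In the third case we may assume that $\varrho = \varrho_\ell(r-1)$ is positive and that $\eps < \varrho$. For large $N$ there is a $K_{r-1}$-free graph $H_0$ with $N$ vertices, at least $(\varrho - \eps/2)\binom{N}{2}$ edges and $\alpha_\ell(H_0) \le \eps' \sqrt{\eps} N/4$. Repeatedly delete a vertex whose degree is less than $\varrho - \eps$ times the current order. If the process ends at a graph $H$ with $h$ vertices, then $e(H_0) \le (\varrho - \eps)\binom{N+1}{2} + h^2/2$, and so $h \ge \sqrt{\eps} N/2$. Join $H$ completely to a new vertex $v$ and to a new clique not containing $v$, whose order is between $(1 - \varrho)h$ and $(1 - \varrho)h + r$ and makes the total order $n$ divisible by $r$. Then $n = (2 - \varrho)h + O(1)$, the minimum degree is at least $(1 - \eps)h \ge (\delta - \eps)n$, and $\alpha_\ell(G) \le \alpha_\ell(H_0) + \ell \le \eps' n$. The vertex $v$ lies in no $K_r$.
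\end{proof}

If $\Gamma$ is given $(\ell/r + \eps)n$ vertices in the second construction, then every $K_r$-tiling misses at least $\eps n$ vertices. So the degree condition in Lemma \ref{lemma:cover} is also asymptotically optimal for all $r > \ell \ge 2$.

Let us see which term in Theorem \ref{thm:main1} is the larger. For $\ell = 2$ and $r \ge 4$ the maximum is attained by the first term, by \eqref{eq:EHSSS}. For $\ell \ge 3$ it is always attained by the second. To check this, write $f(q) = 1/(1 - \varrho_\ell(q))$, so that the claim becomes $f(r-1) \ge r/\ell - 1$. This is trivial for $r \le 2\ell$, so let $r > 2\ell$. If $r \not\equiv 1 \pmod \ell$, then \eqref{eq:EHSSS} and monotonicity give $f(r-1) \ge \lfloor (r-2)/\ell \rfloor \ge r/\ell - 1$. If $r = t\ell + 1$, we use the bound $\varrho_\ell(2\ell) \ge 1/4$ of Balogh and Lenz \cite{BL} (in the form quoted in \cite[Section 1.1]{LRSS}). Joining a nearly extremal graph to an Erd\H{o}s--Rogers graph shows that $f(q + \ell) \ge f(q) + 1$. Hence $f(t\ell) \ge t - 2/3 \ge r/\ell - 1$.

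It follows that
$$
  \varrho_\ell(r-1) = 2 - \frac{1}{\delta_\ell(r)} \qquad \text{for all } r > \ell \ge 3.
$$
A numerical answer to Question \ref{question} for all $r$ and $\ell$ is therefore equivalent to the determination of all Ramsey--Tur\'an densities of cliques, a long-standing problem \cite{EHSSS,LRSS}. The smallest case which is not known numerically is $\ell = 3$ and $r = 7$. There $1/4 \le \varrho_3(6) \le 1/3$ \cite{BL,EHSSS} translates into $4/7 \le \delta_3(7) \le 3/5$, and it would be very interesting to close this gap.

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

\bibitem{BL} J.~Balogh and J.~Lenz. On the Ramsey--Tur\'an numbers of graphs and hypergraphs. \emph{Israel J. Math.}, 194:45--68, 2013.

\bibitem{BMS} J.~Balogh, T.~Molla, and M.~Sharifzadeh. Triangle factors of graphs without large independent sets and of weighted graphs. \emph{Random Structures Algorithms}, 49:669--693, 2016.

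\bibitem{CHKWY} F.~Chang, J.~Han, J.~Kim, G.~Wang, and D.~Yang. Embedding clique-factors in graphs with low $\ell$-independence number. \emph{J. Combin. Theory Ser. B}, 161:301--330, 2023.

\bibitem{CHY} M.~Chen, J.~Han, and D.~Yang. Clique-factors in graphs with low $K_\ell$-independence number. arXiv:2509.16851, 2025.

\bibitem{EHSSS} P.~Erd\H{o}s, A.~Hajnal, M.~Simonovits, V.~T. S\'os, and E.~Szemer\'edi. Tur\'an--Ramsey theorems and $K_p$-independence numbers. \emph{Combin. Probab. Comput.}, 3:297--325, 1994.

\bibitem{ER} P.~Erd\H{o}s and C.~A. Rogers. The construction of certain graphs. \emph{Canad. J. Math.}, 14:702--707, 1962.

\bibitem{FS} J.~Fox and B.~Sudakov. Dependent random choice. \emph{Random Structures Algorithms}, 38:68--99, 2011.

\bibitem{HS} A.~Hajnal and E.~Szemer\'edi. Proof of a conjecture of P.~Erd\H{o}s. In \emph{Combinatorial Theory and its Applications II}, pages 601--623. North-Holland, 1970.

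\bibitem{HHWY} J.~Han, P.~Hu, G.~Wang, and D.~Yang. Clique-factors in graphs with sublinear $\ell$-independence number. \emph{Combin. Probab. Comput.}, 32:665--681, 2023.

\bibitem{Kahn} J.~Kahn. A linear programming perspective on the Frankl--R\"odl--Pippenger theorem. \emph{Random Structures Algorithms}, 8:149--157, 1996.

\bibitem{KS} C.~Knierim and P.~Su. $K_r$-factors in graphs with low independence number. \emph{J. Combin. Theory Ser. B}, 148:60--83, 2021.

\bibitem{Komlos} J.~Koml\'os. Tiling Tur\'an theorems. \emph{Combinatorica}, 20:203--218, 2000.

\bibitem{LRSS} H.~Liu, C.~Reiher, M.~Sharifzadeh, and K.~Staden. Geometric constructions for Ramsey--Tur\'an theory. arXiv:2103.10423, 2021.

\bibitem{LM} A.~Lo and K.~Markstr\"om. $F$-factors in hypergraphs via absorption. \emph{Graphs Combin.}, 31:679--712, 2015.

\bibitem{Montgomery} R.~Montgomery. Embedding bounded degree spanning trees in random graphs. arXiv:1405.6559, 2014.

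\bibitem{NP} R.~Nenadov and Y.~Pehova. On a Ramsey--Tur\'an variant of the Hajnal--Szemer\'edi theorem. \emph{SIAM J. Discrete Math.}, 34:1001--1010, 2020. arXiv:1806.03530.

\end{thebibliography}

\end{document}
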